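# Hydrodynamics of long-range generalized exclusion without replacement lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Kern and Xu proved a hydrodynamic limit for long-range generalized exclusion, on $\mathbb Z$ and on an interval with reservoirs. We give one short proof of both theorems, under fewer hypotheses. When a configuration is viewed as a step function, the drift of the empirical measure is exactly a quadratic expression whose kernel converges in $L^1$. Such expressions pass to weak limits, so no block averages or replacement lemmas are needed. The boundary conditions follow from the limiting equation itself.

## 1. Previous results and what is new

Jara [4] obtained the hydrodynamic limit of symmetric exclusion with long jumps. Bernardin, Gonçalves and Jiménez-Oviedo [2] treated the symmetric model with reservoirs. Sethuraman and Shahar [9] treated asymmetric translation-invariant kernels, for a class of misanthrope processes, by the entropy method with one-block and two-block estimates. Kern [5] added weak reservoirs in the totally asymmetric case.

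Gonçalves, Kern and Xu [GKX] allowed kernels that are not translation invariant. Their proof is the simplest I know of. They observed that the rate $\eta(x)(\kappa-\eta(y))$ is affine in each variable, and used this to replace occupation variables by block averages without entropy estimates. Their argument cuts off short and long jumps, proves a replacement lemma, mollifies the limiting density, and matches the two sides in a triple limit. The reservoir term and the boundary conditions each need a further replacement lemma. In all there are four lemmas for the line and six for the interval, and the details of tightness are referred to [9].

The new points here are as follows.

1. **Nothing is replaced.** Whenever empirical measures converge, their drifts converge (Lemma 2). This is a deterministic statement about arbitrary configurations.
2. **One estimate suffices.** The $L^1$ convergence of the coefficients (Lemma 1) gives the martingale bound, tightness and the limiting equation, for both models at once.
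3. **The boundary conditions need no microscopic argument.** They follow from the limiting equation, with the explicit bound $\kappa\varepsilon$.
4. **Fewer hypotheses are used.** The comparison follows the statement of the theorem.

The idea of exploiting the affine structure of the rates is due to [GKX]. Passing to the limit in a product of empirical measures is classical in mean-field theory [8, 10], and step-function representations are standard for dynamics on dense graphs [1]. The contribution of this note is to show that these two devices suffice for the singular kernels of [GKX].

## 2. Statement

Fix $\kappa\in\mathbb N$ and $\gamma>0$. Let $p:\mathbb R^2\to[0,\infty)$ vanish on the diagonal, be continuous off the diagonal, and be homogeneous:
$$p(\lambda u,\lambda v)=\lambda^{-1-\gamma}p(u,v)\qquad(\lambda>0).$$
With $x,y$ ranging over $\mathbb Z$, assume
$$\sup_x\sum_y\big[p(x,y)+p(y,x)\big]<\infty,\tag{1}$$
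and, for every $R>0$,
$$\omega_R(\varepsilon):=\limsup_{N\to\infty}N^{\gamma-2}\sum_{|x|<RN}\ \sum_{|y-x|\le\varepsilon N}\big[p(x,y)+p(y,x)\big]\,|x-y|\ \longrightarrow\ 0\quad\text{as }\varepsilon\downarrow0.\tag{2}$$

For $N\ge2$, consider the Markov process $\eta_t$ on $\{0,\dots,\kappa\}^{\Lambda_N}$ in which a particle

- jumps from $x$ to $y$ at rate $N^\gamma p(x,y)\,\eta(x)(\kappa-\eta(y))$,
- is created at $x$ at rate $\alpha_N(x)(\kappa-\eta(x))$,
- is removed from $x$ at rate $\beta_N(x)\,\eta(x)$.

Call its generator $L_N$. There are two cases.

**The line.** Here $I=\mathbb R$, $\Lambda_N=\mathbb Z$, and $\alpha_N=\beta_N=\alpha=\beta=0$.

**The interval.** Here $I=[0,1]$ and $\Lambda_N=\{1,\dots,N-1\}$. We assume
$$\gamma<1\qquad\text{and}\qquad p(u,v)\le c\,|u-v|^{-1-\gamma}.\tag{3}$$
This implies (1), and also (2) with $\omega_R(\varepsilon)\le CR\varepsilon^{1-\gamma}$. Fix $\theta\le0$ and $a_\pm,b_\pm\ge0$. Let $a=a_-\mathbf 1_{(-\infty,0]}+a_+\mathbf 1_{[1,\infty)}$, define $b$ likewise, and set
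$$\alpha_N(x)=N^{\gamma+\theta}\sum_{y\in\mathbb Z}a(\tfrac yN)\,p(y,x),\qquad \alpha(u)=\mathbf 1_{\theta=0}\int_{\mathbb R}a(v)\,p(v,u)\,dv,$$
$$\beta_N(x)=N^{\gamma+\theta}\sum_{y\in\mathbb Z}b(\tfrac yN)\,p(x,y),\qquad \beta(u)=\mathbf 1_{\theta=0}\int_{\mathbb R}b(v)\,p(u,v)\,dv.$$

In both cases, let $\mathcal M$ be the space of positive Radon measures on $I$ with the vague topology. Put
$$\pi^N(\eta)=\frac1N\sum_{x\in\Lambda_N}\eta(x)\,\delta_{x/N},\qquad \pi^N_t=\pi^N(\eta_t).$$
For a test function $g$ and a density $\rho:I\to[0,\kappa]$, put $H_g(u,v)=p(u,v)\,[g(v)-g(u)]$ and
$$F(\rho,g)=\iint_{I^2}H_g(u,v)\,\rho(u)\big(\kappa-\rho(v)\big)\,du\,dv+\int_I g\,\big[\alpha(\kappa-\rho)-\beta\rho\big]\,du .$$
On $[0,1]$, compactly supported functions need not vanish at the endpoints.

**Theorem.** *Let $\rho_\circ:I\to[0,\kappa]$ be measurable, and suppose $\langle\pi^N_0,g\rangle\to\langle\rho_\circ,g\rangle$ in probability for every $g\in C_c(I)$. Then the laws of $(\pi^N_t)_{t\ge0}$ are tight in $\mathbb D(\mathbb R_+;\mathcal M)$. Under every limit point, the following hold almost surely.*

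**(i)** *The path $t\mapsto\pi_t$ is continuous, and $\pi_t=\rho_t(u)\,du$ with $0\le\rho_t\le\kappa$ for every $t$.*

**(ii)** *We have $\rho_0=\rho_\circ$, and for all $G\in C^1_c(\mathbb R_+\times I)$,*
$$\langle\rho_\circ,G_0\rangle+\int_0^\infty\langle\rho_t,\partial_tG_t\rangle\,dt+\int_0^\infty F(\rho_t,G_t)\,dt=0.$$

**(iii)** *On the interval, for all $0\le s<t$, all $\varepsilon\in(0,1)$, and $A=[0,\varepsilon]$ or $A=[1-\varepsilon,1]$,*
$$\Big|\int_s^tF(\rho_r,\mathbf 1_A)\,dr\Big|\le\kappa\varepsilon .$$

**Comparison with [GKX].** The line case contains the theorem of [GKX, §3.2]. We assume continuity of $p$ in place of their local Lipschitz condition (A1). We assume neither their integrability condition (A3) nor their tail estimate for long jumps.

The interval case contains the theorem of [GKX, §4.2]. Indeed,
$$\begin{aligned}F(\rho,\mathbf 1_A)={}&\int_A\int_{I\setminus A}\Big[p(v,u)\rho(v)\big(\kappa-\rho(u)\big)-p(u,v)\rho(u)\big(\kappa-\rho(v)\big)\Big]\,dv\,du\\&+\int_A\big[\kappa\alpha-(\alpha+\beta)\rho\big]\,du,\end{aligned}$$
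so (iii) gives their two $O(\varepsilon)$ boundary conditions. Since $\rho$ is bounded, (i) gives continuity of $t\mapsto\rho_t$ in the weak topology of $L^1(0,1)$. We assume neither their lower bound on the antisymmetric part of $p$ nor the convergence of the reservoir rates.

As in [GKX], uniqueness of weak solutions is not asserted.

**Standard facts used.** Besides basic measure theory, Doob's inequality and Skorokhod's representation theorem, we use two textbook facts.

**(A) Dynkin's formula** ([7, Theorem I.3.9], [6, Appendix 1.5]). Under (1), the rates above define a Feller process. Write $r(\eta,\eta')$ for these rates. If $f$ depends on finitely many sites, then $M_t=f(\eta_t)-f(\eta_0)-\int_0^tL_Nf(\eta_s)\,ds$ is a martingale, and
$$\mathbb E M_T^2=\mathbb E\int_0^T\sum_{\eta'}r(\eta_s,\eta')\,\big[f(\eta')-f(\eta_s)\big]^2\,ds.$$

**(B) A tightness criterion** ([3, Chapter 3, Corollary 7.4 and Theorem 10.2]). Let $X^N$ be càdlàg processes in a compact metric space $(E,d)$. Suppose that for every $T$,
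$$\lim_{h\downarrow0}\ \limsup_{N\to\infty}\ \mathbb E\sup_{s,t\le T,\ |t-s|\le h}d(X^N_s,X^N_t)=0.$$
Then their laws are tight in $\mathbb D(\mathbb R_+;E)$, and every limit point is carried by continuous paths.

## 3. The drift passes to weak limits

This section is deterministic. Write $u_N=\lfloor Nu\rfloor/N$, and let $I_N=\{u:\lfloor Nu\rfloor\in\Lambda_N\}$, which is $\mathbb R$ or $[\frac1N,1)$. For a function $f$ on $\Lambda_N$, let $\bar f(u)=f(\lfloor Nu\rfloor)$ on $I_N$. Let $H^N_g(u,v)=H_g(u_N,v_N)$ on $I_N^2$. Extend these step functions by zero.

Let $F_N(\eta,g)=L_N\langle\pi^N(\eta),g\rangle$ be the drift. Homogeneity gives $N^{\gamma-1}p(x,y)=N^{-2}p(\frac xN,\frac yN)$, so we have the exact identity
$$F_N(\eta,g)=\iint_{I^2}H^N_g(u,v)\,\bar\eta(u)\big(\kappa-\bar\eta(v)\big)\,du\,dv+\int_Ig(u_N)\big[\bar\alpha_N(\kappa-\bar\eta)-\bar\beta_N\bar\eta\big](u)\,du.\tag{4}$$

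**Lemma 1.** *Let $R\in\mathbb N$, and let $g\in C^1_c(I)$ be supported in $(-R,R)$. Then:*

*(a) $H^N_g\to H_g$ in $L^1(I^2)$, and $\|H_g\|_1\le C_R\|g\|_{C^1}$;*

*(b) $\bar\alpha_N\to\alpha$ and $\bar\beta_N\to\beta$ in $L^1(I)$.*

*Proof.* (a) Each $H^N_g$ is integrable by (1), and $H^N_g\to H_g$ almost everywhere by continuity. All these functions vanish outside $S=\{\min(|u|,|v|)\le R\}$, and rounding maps $S$ into itself. Fix $\varepsilon>0$ and take $N>2/\varepsilon$, so that rounding changes $|u-v|$ by less than $\varepsilon/2$.

If $(u,v)\in S$ and $|u-v|\ge\varepsilon/2$, then $(u,v)/|u-v|$ lies in the compact set
$$\{(u',v'):|u'-v'|=1,\ \min(|u'|,|v'|)\le2R/\varepsilon\}.$$
The kernel is bounded on this set, so homogeneity gives $p(u,v)\le C_{R,\varepsilon}|u-v|^{-1-\gamma}$. On $\{|u-v|>\varepsilon\}$ we have $|u_N-v_N|\ge|u-v|/2$, and therefore
$$|H^N_g|,\ |H_g|\ \le\ C'_{R,\varepsilon}\,\|g\|_\infty\,|u-v|^{-1-\gamma}\,\mathbf 1_S .$$
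The right side is integrable on $\{|u-v|>\varepsilon\}$. By dominated convergence, $H^N_g\to H_g$ in $L^1$ of this region.

On the remaining strip,
$$\iint_{|u-v|\le\varepsilon}|H^N_g|\ \le\ N^{\gamma-1}\sum_{\substack{x,y\in\Lambda_N\\|x-y|\le2\varepsilon N}}p(x,y)\,\big|g(\tfrac yN)-g(\tfrac xN)\big| .$$
A nonzero term has $|x|<RN$ or $|y|<RN$, so the $\limsup$ of the right side is at most $\|g'\|_\infty\,\omega_R(2\varepsilon)$. By Fatou's lemma, the same number bounds the integral of $|H_g|$ over the strip. Thus
$$\limsup_N\|H^N_g-H_g\|_1\le2\|g'\|_\infty\,\omega_R(2\varepsilon),$$
which tends to $0$ with $\varepsilon$ by (2). Fixing one $\varepsilon$ with $\omega_R(2\varepsilon)<\infty$ gives the bound on $\|H_g\|_1$.

(b) Only the interval needs an argument. Fix $u\in(0,1)$. For large $N$, homogeneity gives
$$\bar\alpha_N(u)=N^\theta\int_{\mathbb R} a(v_N)\,p(v_N,u_N)\,dv.$$
For large $N$ the integrand vanishes on $[u/2,1)$, and by (3) it is at most $C|u-v|^{-1-\gamma}$ elsewhere. So $\bar\alpha_N(u)\to\alpha(u)$ by dominated convergence.

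Summing (3) gives $\alpha_N(x)\le C[(\frac xN)^{-\gamma}+(1-\frac xN)^{-\gamma}]$. Since $u/2\le u_N\le u$ on $I_N$, we get $\bar\alpha_N(u)\le C'[u^{-\gamma}+(1-u)^{-\gamma}]$. This bound is integrable, so the convergence holds in $L^1$. The proof for $\beta$ is the same. ∎

Lemma 1 yields the two bounds we need later. For $g$ as in the lemma and all $0\le\rho\le\kappa$,
$$K_g:=\sup_N\Big(\kappa^2\|H^N_g\|_1+\kappa\|g\|_\infty\|\bar\alpha_N+\bar\beta_N\|_1\Big)<\infty,\qquad |F(\rho,g)|\le C'_R\|g\|_{C^1}.\tag{5}$$

The next lemma takes the place of the replacement lemmas.

**Lemma 2.** *Let $\eta^N$ be any configurations such that $\pi^N(\eta^N)\to\pi$ vaguely along a sequence $N\to\infty$. Then $\pi=\rho\,du$ with $0\le\rho\le\kappa$, and $F_N(\eta^N,g)\to F(\rho,g)$ for every $g\in C^1_c(I)$.*

*Proof.* For $\varphi\in C_c(I)$ we have $\langle\pi^N(\eta^N),\varphi\rangle=\int\bar\eta^N(u)\varphi(u_N)\,du$. By uniform continuity of $\varphi$, it follows that $\int\bar\eta^N\varphi\to\langle\pi,\varphi\rangle$. Since $0\le\bar\eta^N\le\kappa$, this gives $\pi=\rho\,du$ with $0\le\rho\le\kappa$.

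We claim that for every $H\in L^1(I^2)$,
$$\iint H(u,v)\,\bar\eta^N(u)\big(\kappa-\bar\eta^N(v)\big)\,du\,dv\ \longrightarrow\ \iint H(u,v)\,\rho(u)\big(\kappa-\rho(v)\big)\,du\,dv.\tag{6}$$
If $H(u,v)=\varphi(u)\psi(v)$ with $\varphi,\psi\in C_c(I)$, the integral is a product of two convergent factors, so (6) holds. Such products span a dense subspace of $L^1(I^2)$. Both sides of (6) are linear functionals of $H$ of norm at most $\kappa^2$, so the claim follows.

Take $H=H_g$. The double integral in (4) differs from the left side of (6) by at most $\kappa^2\|H^N_g-H_g\|_1$, which tends to $0$.

For the single integral in (4), density likewise gives $\int\bar\eta^N\varphi\to\int\rho\varphi$ for all $\varphi\in L^1(I)$. The coefficients $g(u_N)\bar\alpha_N$ and $g(u_N)\bar\beta_N$ converge in $L^1$ to $g\alpha$ and $g\beta$. So this integral converges to the single integral in $F(\rho,g)$. ∎

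## 4. Proof of the theorem

**Step 1: the martingale.** For $g\in C^1_c(I)$, apply (A) to $f(\eta)=\langle\pi^N(\eta),g\rangle$:
$$\langle\pi^N_t,g\rangle=\langle\pi^N_0,g\rangle+\int_0^tF_N(\eta_s,g)\,ds+M^N_t(g).\tag{7}$$
The computation behind (4), with absolute values, gives
$$\sum_{\eta'}r(\eta,\eta')\,|f(\eta')-f(\eta)|\le K_g.$$
A single transition changes $f$ by at most $2\|g\|_\infty/N$. Hence, by (A) and Doob's inequality,
$$|F_N(\eta,g)|\le K_g,\qquad \mathbb E\sup_{t\le T}M^N_t(g)^2\le\frac{8T\|g\|_\infty K_g}{N}.\tag{8}$$

**Step 2: tightness.** Choose a countable family $\{g_k\}\subset C^1_c(I)$ that contains, for each $R\in\mathbb N$, a $C^1$-dense subset of the functions in $C^1_c(I)$ supported in $(-R,R)$. Every empirical measure lies in the vaguely compact set
$$E=\{\pi\in\mathcal M:\ \pi(I\cap(-m,m))\le2\kappa m\ \text{ for all }m\in\mathbb N\}.$$
The $g_k$ separate measures, so the topology of $E$ is given by the metric
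$$d(\pi,\pi')=\sum_k2^{-k}\min\{1,|\langle\pi-\pi',g_k\rangle|\}.$$
By (7) and (8),
$$\limsup_N\ \mathbb E\sup_{s,t\le T,\ |t-s|\le h}d(\pi^N_s,\pi^N_t)\ \le\ \sum_k2^{-k}\min\{1,K_{g_k}h\}.$$
The right side tends to $0$ as $h\downarrow0$. By (B), the laws are tight in $\mathbb D(\mathbb R_+;E)$, hence in $\mathbb D(\mathbb R_+;\mathcal M)$, and every limit point is carried by continuous paths.

**Step 3: the limit.** Take a subsequence that converges in law. By Skorokhod's representation theorem we may assume that the paths $\pi^N$ converge almost surely to a continuous path $\pi$. A configuration is determined by its empirical measure, so (7) and (8) remain valid on the new probability space.

Since the limit is continuous, almost surely $\pi^N_s\to\pi_s$ for every $s$. Lemma 2, applied at each time $s$, gives
$$\pi_s=\rho_s\,du,\qquad 0\le\rho_s\le\kappa,\qquad F_N(\eta_s,g)\to F(\rho_s,g).$$
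This proves (i). A jointly measurable version of the density is $\rho_s(u)=\limsup_n n\,\pi_s(I\cap[u,u+\frac1n])$.

Let $N\to\infty$ in (7). The time integral converges by bounded convergence. The martingale tends to $0$ in probability by (8), and the initial term converges in probability by hypothesis. So for each $t$ and $g$, almost surely,
$$\langle\rho_t,g\rangle=\langle\rho_\circ,g\rangle+\int_0^tF(\rho_s,g)\,ds.\tag{9}$$
Almost surely, (9) holds simultaneously for all rational $t$ and all $g_k$. By continuity in $t$ and by (5), it then holds for all $t\ge0$ and all $g\in C^1_c(I)$. In particular $\rho_0=\rho_\circ$.

The remaining two steps are deterministic consequences of (9).

**Step 4: time-dependent test functions.** Let $G\in C^1_c(\mathbb R_+\times I)$ and $h>0$. Put $g=(G_{t+h}-G_t)/h$ in (9) and integrate over $t\ge0$. Since $F$ is linear in $g$, Fubini's theorem gives
$$\int_0^\infty\Big\langle\rho_t,\frac{G_{t+h}-G_t}{h}\Big\rangle\,dt=-\frac1h\int_0^h\langle\rho_\circ,G_t\rangle\,dt-\int_0^\infty\frac1h\int_s^{s+h}F(\rho_s,G_t)\,dt\,ds .$$
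Let $h\downarrow0$, using (5) and the uniform continuity of $t\mapsto G_t$ in the $C^1$ norm. This proves (ii) and completes the proof on the line.

**Step 5: the boundary conditions.** We show that (9) also holds for $g=\mathbf 1_A$. For $0<\delta<1-\varepsilon$, take a monotone $g_\delta\in C^1([0,1])$ that equals $1$ on $A$ and $0$ at distance at least $\delta$ from $A$.

Extend $f=g_\delta-\mathbf 1_A$ by zero to $\mathbb R$. It takes values in $[0,1]$, is supported in an interval of length $\delta$, and has total variation $2$. Hence
$$\int_{\mathbb R}|f(u+w)-f(u)|\,du\le2\min\{|w|,\delta\}.$$
By (3),
$$\|H_f\|_1\le2c\int_{\mathbb R}\frac{\min\{|w|,\delta\}}{|w|^{1+\gamma}}\,dw=\frac{4c\,\delta^{1-\gamma}}{\gamma(1-\gamma)} .$$
Also $\int(\alpha+\beta)f\to0$ as $\delta\downarrow0$, because $\alpha,\beta\in L^1$. Therefore $F(\rho,g_\delta)\to F(\rho,\mathbf 1_A)$ uniformly over $0\le\rho\le\kappa$, and (9) holds for $\mathbf 1_A$. It follows that
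$$\Big|\int_s^tF(\rho_r,\mathbf 1_A)\,dr\Big|=\Big|\int_A(\rho_t-\rho_s)\,du\Big|\le\kappa\varepsilon .$$
This proves (iii). ∎
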